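\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title[Time reversal and partial autocorrelation functions]
{Time reversal and the AR and MA representation of
partial autocorrelation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Inoue's formula expressing the partial
autocorrelation function (PACF) of a stationary process through its AR and
MA coefficients. When a finite prediction error is repeatedly reversed in
time and projected, the numerator and the denominator of the formula become
telescoping sums. We also recover the asymptotics $d/n$ of the PACF by a
monotone comparison.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%      Section 1.    %%%%%%%%%%%%%%%%%%
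\section{Introduction}\label{sec:1}

Consider a real, centred, weakly stationary process
$\{X_n: n\in\mathbf{Z}\}$ with autocovariances $\gamma_n=E[X_nX_0]$.
Regress both $X_0$ and $X_n$ on $X_1,\dots,X_{n-1}$, and let $U_n$ be the
covariance of the two residuals and $V_n$ their common variance. The ratios
$\alpha_n=U_n/V_n$ form the {\it partial autocorrelation function\/} (PACF).
They are also the Verblunsky coefficients of the spectral measure.

Inoue \cite[Theorem 2.1]{I2} expanded $U_n$ and $V_n$ in series built from
the single sequence
\begin{equation*}
\beta_m:=\sum_{v=0}^{\infty}c_va_{v+m}\qquad(m=0,1,\dots),
\tag{$\ast$}
\end{equation*}
where $c_v$ and $a_v$ are the MA and AR coefficients of the process.
From the expansion he deduced, for FARIMA processes and for a class of
processes with long memory, the law
\begin{equation*}
\alpha_n\sim d/n\qquad(n\to\infty).
\tag{$d/n$}
\end{equation*}
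His proof of the expansion follows the method of \cite{I1}. It applies von
Neumann's alternating projection theorem to the infinite past and future,
expands every projection by the infinite prediction formula, and rearranges
the resulting multiple series.

The shortest proof known to us is that of Inoue, Kasahara and Pourahmadi
\cite[\S\S 3--5]{IKP}, which covers all minimal processes, including
multivariate ones. It starts from von Neumann's theorem and the orthogonal
expansion derived from it, and converts this into an expansion in products
of the complementary projections. These products are then computed, for even
and odd lengths, in the bases of forward and backward innovations. The
intersection of past and future is identified by a separate theorem.
Related representations appear in Inoue and Kasahara \cite{IK}, Bingham,
Inoue and Kasahara \cite{BIK}, and Kasahara and Bingham \cite{KB}.
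For regular bounded densities, related Hankel operator formulas occur in
Geronimo and Case \cite{GC} and Basor and Widom \cite{BW}. Chigansky and
Kleptsyna \cite{CK} reach ($d/n$) for certain models by a boundary value
problem, without the expansion.

The proof given here rests on one identity. Let $Y$ be the residual of
$X_n$, and let $Y_k$ be obtained from $Y$ by performing $k$ times the step
``reverse time by $X_j\mapsto X_{n-j}$, then project onto the future''.
If $d_k(n)$ is the $k$th term of Inoue's expansion, then
\begin{equation*}
c_0^2\,d_k(n)=(Y_k,Y)-(Y_{k+2},Y)\qquad(k=0,1,\dots).
\tag{T}
\end{equation*}
The sequence $(Y_k,Y)$ starts with $V_n$, $U_n$ and tends to zero.
So the even terms add up to $V_n$ and the odd terms to $U_n$.
The identity comes from the fact that reversing time twice changes nothing.
We need no projection theorem or projection expansion, no innovations or
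prediction formula, and no rearrangement of series. Beyond the definition of
the Szeg\H{o} function and its modulus, the formulas use only Parseval's
identity, Pythagoras' theorem and weak compactness. The remarks in \S 4 say
which ingredients have earlier counterparts.

The results are stated in \S 2. Time reversal is set up in \S 3, and the
expansion is proved in \S 4. The application to ($d/n$) occupies \S 5 and is
not needed for the expansion.

%%%%%%%%%%%%%%%%%%%%      Section 2.    %%%%%%%%%%%%%%%%%%
\section{Main Results}\label{sec:2}

Put $(Y,Y'):=E[YY']$. For $n\ge1$, let $H_{[1,n-1]}$ be the span of
$X_1,\dots,X_{n-1}$, which is $\{0\}$ if $n=1$, and let
$P^{\bot}_{[1,n-1]}$ be the projection onto its orthogonal complement. Then
\[
U_n=(P^{\bot}_{[1,n-1]}X_n,\,P^{\bot}_{[1,n-1]}X_0),\qquad
V_n=\Vert P^{\bot}_{[1,n-1]}X_n\Vert^2,\qquad \alpha_n=U_n/V_n.
\]

The process is {\it purely nondeterministic\/} (PND) when it has a spectral
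density $\Delta$, so that
$\gamma_n=\int_{-\pi}^{\pi}e^{in\theta}\Delta(\theta)d\theta$, and
$\log\Delta$ is integrable. Its {\it Szeg\H{o} function\/}
\begin{equation}
D(z):=\sqrt{2\pi}\exp\left\{\frac{1}{4\pi}\int_{-\pi}^{\pi}
\frac{e^{i\theta}+z}{e^{i\theta}-z}\log\Delta(\theta)d\theta\right\}
\qquad(\vert z\vert<1)
\label{eq:D}
\end{equation}
then lies in the Hardy space $H^2$ and satisfies
$\vert D(e^{i\theta})\vert^2=2\pi\Delta(\theta)$ a.e.\ (see \cite{GS}).
The MA and AR coefficients are the real numbers given by
\begin{equation}
D(z)=\sum_{v=0}^{\infty}c_vz^v,\qquad
-\frac{1}{D(z)}=\sum_{v=0}^{\infty}a_vz^v.
\label{eq:ca}
\end{equation}
In particular, $c_0>0$ and $\{c_v\}\in l^2$.

We shall refer to three conditions. The first two are the hypotheses of
\cite[Theorem 2.1]{I2}, and the third is the minimality assumed in
\cite{IKP}.

\medskip

\noindent (BC)\quad $\{\gamma_n\}\in l^1$, and the (continuous) spectral
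density has a positive minimum.

\smallskip

\noindent (O($1/n$))\quad $\{X_n\}$ is PND, $\{a_v\}\in l^1$, and
$\sum_{v=0}^{\infty}\vert c_va_{v+n}\vert=O(1/n)$ as $n\to\infty$.

\smallskip

\noindent (M)\quad $\{X_n\}$ is PND and $\{a_v\}\in l^2$.

\medskip

Under (M), the series ($\ast$) converges absolutely. For $n\ge1$, set
$d_0(n):=1$, $d_1(n):=\beta_n$, $d_2(n):=\sum_{m=0}^{\infty}\beta_{n+m}^2$
and, for $k\ge3$,
\begin{equation}
d_k(n):=\sum_{m_{k-1}=0}^{\infty}\beta_{n+m_{k-1}}
\sum_{m_{k-2}=0}^{\infty}\beta_{n+m_{k-1}+m_{k-2}}\cdots
\sum_{m_1=0}^{\infty}\beta_{n+m_2+m_1}\beta_{n+m_1}.
\label{eq:dk}
\end{equation}
Each of the successive sums converges absolutely, by
Proposition \ref{prop:R}(2) below.

The two parts of the following theorem together contain
\cite[Theorem 2.1]{I2}.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Assume {\rm (M)}. For every $n\ge1$, we have
$\sum_{k}\vert d_k(n)\vert<\infty$ and
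\begin{gather}
U_n=c_0^2\sum_{k=1}^{\infty}d_{2k-1}(n),\qquad
V_n=c_0^2\Bigl\{1+\sum_{k=1}^{\infty}d_{2k}(n)\Bigr\},
\label{eq:UV}\\
\alpha_n=\frac{\sum_{k=1}^{\infty}d_{2k-1}(n)}
{1+\sum_{k=1}^{\infty}d_{2k}(n)}.
\label{eq:alpha}
\end{gather}
\item Each of {\rm (BC)} and {\rm (O($1/n$))} implies {\rm (M)}. Under
either, every $d_k(n)$ is also absolutely convergent as a multiple series,
even after $(\ast)$ is substituted into it.
\end{enumerate}
\end{thm}

The law ($d/n$) depends only on the leading term of $\beta_n$.

\begin{thm}\label{thm:asymp}
Assume {\rm (M)}, and suppose that $n\beta_n\to\pi^{-1}\sin(\pi d)$ for some
$d$ with $0<\vert d\vert<1/2$. Then $(d/n)$ holds.
\end{thm}

A FARIMA process with parameter $d\in(-1/2,1/2)$ is one with spectral density
\[
\Delta(\theta)=(2\pi)^{-1}\vert G(e^{i\theta})\vert^2
\vert 1-e^{i\theta}\vert^{-2d},
\]
where $G$ is a real rational function with neither zeros nor poles in
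$\vert z\vert\le1$. The next corollary recovers
\cite[Theorems 2.3 and 2.5]{I2}.

\begin{cor}\label{cor:asymp}
The law $(d/n)$ holds in each of the following cases:
\begin{enumerate}
\item $\{X_n\}$ is a FARIMA process with $0<\vert d\vert<1/2$;
\item $\{X_n\}$ is PND and, for some $d\in(0,1/2)$ and some slowly varying
$\ell$,
\[
c_n\sim n^{d-1}\ell(n),\qquad
a_n\sim\frac{d\sin(\pi d)}{\pi}\cdot\frac{n^{-1-d}}{\ell(n)}
\qquad(n\to\infty).
\]
\end{enumerate}
\end{cor}

%%%%%%%%%%%%%%%%%%%%      Section 3.    %%%%%%%%%%%%%%%%%%
\section{Time reversal}\label{sec:3}

Assume (M), fix $n\ge1$, and write $z=e^{i\theta}$. Let $\mathcal{L}$ be the
real Hilbert space of square integrable functions on the circle with real
Fourier coefficients, that is, with $f(\bar z)=\overline{f(z)}$. Its inner
product is $(f,g)=(2\pi)^{-1}\int_{-\pi}^{\pi}f\bar g\,d\theta$.
By (M), both $D$ and $1/D$ belong to $\mathcal{L}$, with Fourier series given
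by (\ref{eq:ca}). We have $(z^jD,z^kD)=\gamma_{j-k}$. Since $U_n$ and $V_n$
depend only on the covariances, we may take
\[
X_j=z^jD\in\mathcal{L}\qquad(j\in\mathbf{Z}).
\]

Let $\mathcal{K}\subset\mathcal{L}$ be the closed span of $z,z^2,\dots$, and
let $Q$ be the orthogonal projection onto $\mathcal{K}^{\bot}$, which has the
orthonormal basis $1,z^{-1},z^{-2},\dots$. Thus
\begin{equation}
X_j\in\mathcal{K}\quad(j\ge1),\qquad QX_0=c_0.
\label{eq:X}
\end{equation}
Define real-linear operators $R$ on $\mathcal{L}$ and $\Gamma$ on
$\mathcal{K}^{\bot}$ by
\[
Rf:=z^n(D/\bar D)\bar f,\qquad \Gamma f:=-QRf.
\]

\begin{prop}\label{prop:R}
\begin{enumerate}
\item $R$ is a self-adjoint isometry, $R^2=I$, and $RX_j=X_{n-j}$.
\item $\Gamma$ is self-adjoint, and $d_k(n)=(\Gamma^k1,1)$ for $k\ge0$.
\item If both $f$ and $Rf$ lie in $\mathcal{K}$, then $f\in H_{[1,n-1]}$.
\end{enumerate}
\end{prop}

\begin{proof}
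(1)\ Since $\vert D/\bar D\vert=1$, the map $R$ is an isometry with $R^2=I$,
and hence self-adjoint. Also $R(z^jD)=z^{n-j}D$.

(2)\ The operator $\Gamma$ is a compression of $-R$, so it is a self-adjoint
contraction. Parseval's identity gives
\begin{equation}
\beta_m=(z^mD,\,-1/D)
=-\frac{1}{2\pi}\int_{-\pi}^{\pi}z^m(D/\bar D)\,d\theta\qquad(m\ge0).
\label{eq:phase}
\end{equation}
Hence $(\Gamma z^{-i},z^{-j})=\beta_{n+i+j}$ for $i,j\ge0$. The definition of
$d_k(n)$ is therefore the $(0,0)$ entry of $\Gamma^k$ written out, each
successive sum being an inner product in $l^2$.

(3)\ Put $g:=f/D\in L^1$, so that $z^n\bar g=(Rf)/D$. Both $g$ and
$z^n\bar g$ are products of a function in $zH^2$ with $1/D\in H^2$, so their
Fourier coefficients of index $\le0$ vanish. Thus the coefficients of $g$
vanish at indices $\le0$ and at indices $\ge n$. It follows that $g$ is a
real linear combination of $z,\dots,z^{n-1}$, and $f=gD\in H_{[1,n-1]}$.
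\end{proof}

%%%%%%%%%%%%%%%%%%%%      Section 4.    %%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:4}

\noindent{\it Proof of Theorem \ref{thm:main}{\rm (1)}.\/}\
Let $Y_0=Y:=P^{\bot}_{[1,n-1]}X_n\in\mathcal{K}$, and define $Y_{k+1}$ and
$Z_k$ successively by the orthogonal decompositions
\begin{equation}
RY_k=Y_{k+1}+Z_k,\qquad Y_{k+1}\in\mathcal{K},\quad Z_k\in\mathcal{K}^{\bot}.
\label{eq:split}
\end{equation}
As $R$ maps $H_{[1,n-1]}$ onto itself, we have $RY=P^{\bot}_{[1,n-1]}X_0$.
Together with (\ref{eq:X}), this gives
\begin{equation}
Z_0=c_0,\qquad (Y_0,Y)=V_n,\qquad (Y_1,Y)=(RY,Y)=U_n.
\label{eq:start}
\end{equation}

Apply $R$ to (\ref{eq:split}), and use (\ref{eq:split}) once more:
\begin{equation}
Y_k=Y_{k+2}+Z_{k+1}+RZ_k.
\label{eq:key}
\end{equation}
Applying $Q$ to (\ref{eq:key}) gives $Z_{k+1}=\Gamma Z_k$. So
$Z_k=c_0\Gamma^k1$, and $(Z_i,Z_j)=c_0^2d_{i+j}(n)$ by
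Proposition \ref{prop:R}(2). Taking instead the inner product of
(\ref{eq:key}) with $Y$ gives
\[
(Y_k,Y)-(Y_{k+2},Y)=(Z_k,RY)=(Z_k,Z_0)=c_0^2d_k(n),
\]
which is (T).

By (\ref{eq:split}),
$\Vert Y_k\Vert^2=\Vert Y_{k+1}\Vert^2+\Vert Z_k\Vert^2$. Hence $\{Y_k\}$ is
bounded and $\sum_k\Vert Z_k\Vert^2\le V_n$. Since
\[
c_0^2d_{2k}(n)=\Vert Z_k\Vert^2,\qquad
2c_0^2\vert d_{2k+1}(n)\vert\le\Vert Z_k\Vert^2+\Vert Z_{k+1}\Vert^2,
\]
the series $\sum_kd_k(n)$ converges absolutely.

Let $f\in\mathcal{K}$ be the weak limit of a subsequence of $\{Y_k\}$.
Since $QRY_k=Z_k\to0$, we have $QRf=0$, that is, $Rf\in\mathcal{K}$.
By Proposition \ref{prop:R}(3), $f\in H_{[1,n-1]}$, and so $(f,Y)=0$.
Every subsequence of the bounded sequence $\{Y_k\}$ has a weakly convergent
subsequence, so $(Y_k,Y)\to0$.

Now sum (T) over the odd $k$ and over the even $k$. In view of
(\ref{eq:start}), the results are the two formulas (\ref{eq:UV}). In
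particular $V_n\ge c_0^2>0$, and division gives (\ref{eq:alpha}).
\qed

\medskip

The second part is routine, and uses two classical results. The
{\it Wiener--L\'evy theorem\/} \cite[Chapter VI, \S 5]{Z} shows that if a
strictly positive continuous function on the circle has an absolutely
convergent Fourier series, then so does its logarithm.
{\it Hilbert's inequality\/} \cite[Chapter IX]{HLP} says that the matrix
$(1/(1+i+j))_{i,j\ge0}$ is bounded on $l^2$.

\medskip

\noindent{\it Proof of Theorem \ref{thm:main}{\rm (2)}.\/}\
Put $B_m:=\sum_v\vert c_va_{v+m}\vert$. Under (O($1/n$)), condition (M) is
clear, and the matrix $(B_{n+i+j})_{i,j\ge0}$ is bounded on $l^2$ by Hilbert's
inequality. Under (BC), the process is PND, and the Fourier coefficients
$\lambda_j$ of $\log(2\pi\Delta)$ are summable by the Wiener--L\'evy theorem.
By (\ref{eq:D}),
$D^{\pm1}=\exp\{\pm(\lambda_0/2+\sum_{j\ge1}\lambda_jz^j)\}$. As $l^1$ is a
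Banach algebra under convolution, $\{c_v\}$ and $\{a_v\}$ are in $l^1$. So
(M) holds and $\{B_m\}\in l^1$. The symmetric matrix $(B_{n+i+j})$ thus has
bounded row sums, and is again bounded on $l^2$. In both cases the multiple
series of absolute values for $d_k(n)$ is the $(0,0)$ entry of the $k$th
power of this matrix, and is therefore finite.
\qed

\medskip

\noindent{\it Remarks.}\quad
1.\ Several ingredients have earlier counterparts. Formula (\ref{eq:phase})
is in \cite[Remark 1]{BIK}, and the Hankel matrix $\Gamma$ appears in
\cite[\S 4]{IKP}. Proposition \ref{prop:R}(3) is the intersection of past and
future property of \cite[Theorem 3.1]{I1}, which goes back to Levinson and
McKean \cite{LM}; its proof is the familiar Hardy space argument. The relation
$Z_{k+1}=\Gamma Z_k$ is the standard intertwining of the corners of a unitary
block matrix. Compare the proof of \cite[Theorem 3.2]{IKP} and, for Hankel
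operators with unimodular symbols, Peller and Khrushchev \cite{PK}.

\noindent 2.\ The vectors $Y_{2k}$ are the alternating projections of $Y$
onto $R\mathcal{K}$ and $\mathcal{K}$, so the limit $(Y_k,Y)\to0$ is a weak
special case of von Neumann's theorem. The use of Pythagoras' theorem in this
setting is standard; see Halperin \cite{Ha}. What we have not found in earlier
work is the passage to the single involution $R$ and the identity (T). They
replace the projection expansions and the term-by-term evaluations of
\cite{I2} and \cite{IKP}.

\noindent 3.\ The argument uses $\gamma_{-j}=\gamma_j$, so it does not cover
the multivariate results of \cite{IKP}.

%%%%%%%%%%%%%%%%%%%%      Section 5.    %%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem \ref{thm:asymp} and Corollary \ref{cor:asymp}}
\label{sec:5}

We quote two facts: Szeg\H{o}'s theorem that $V_n\to c_0^2$ for a PND process
\cite{GS}, and Hosking's formula $\alpha_n=d/(n-d)$ for the FARIMA process
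with $G=1$ \cite[Theorem 1]{Ho}. Hosking's process also serves as the
reference case in \cite[\S 5]{I2} and \cite[\S 4.2]{BIK}. By letting its
parameter vary, we avoid estimating the individual terms $d_k(n)$.

\begin{prop}\label{prop:farima}
A FARIMA process satisfies {\rm (M)}, and
$\beta_m=\sin(\pi d)/(\pi m)+O(m^{-2})$ as $m\to\infty$.
\end{prop}

\begin{proof}
We may assume $G(0)>0$. The function $(1-z)^{-d}G(z)$ is outer, has the same
boundary modulus as $D$, and is positive at $0$, so it equals $D$. Since
$d>-1/2$, we have $1/D\in H^2$, which is (M). For $0<\theta<2\pi$,
\[
D/\bar D=e^{id(\pi-\theta)}\,G(e^{i\theta})/\overline{G(e^{i\theta})}.
\]
The right-hand side is smooth on $[0,2\pi]$, with values $e^{i\pi d}$ at $0$
and $e^{-i\pi d}$ at $2\pi$. Take the integral in (\ref{eq:phase}) over
$[0,2\pi]$ and integrate by parts twice.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:asymp}.\/}\
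Put $S_n:=\sum_{k\ge1}d_{2k-1}(n)$. By (\ref{eq:UV}) and Szeg\H{o}'s theorem,
$S_n=(1+o(1))\alpha_n$. Mark with a superscript $\delta$ the quantities
belonging to the FARIMA process with $G=1$ and parameter
$\delta\in(0,1/2)$. Then $nS^{\delta}_n\to\delta$ by Hosking's formula.

Let $\epsilon$ be the sign of $d$, and take
$0<\delta<\vert d\vert<\delta'<1/2$. By the hypothesis and
Proposition \ref{prop:farima},
$0<\beta^{\delta}_m\le\epsilon\beta_m\le\beta^{\delta'}_m$ for all large $m$.
Now $S_n$ is a sum of products of an odd number of factors $\beta_m$, all
with $m\ge n$. Hence $S_n^{\delta}\le\epsilon S_n\le S_n^{\delta'}$ for all
large $n$. Multiply by $n$, let $n\to\infty$, and then let $\delta$ and
$\delta'$ tend to $\vert d\vert$. This gives $nS_n\to d$.
\qed

\medskip

\noindent{\it Proof of Corollary \ref{cor:asymp}.\/}\
Case (1) follows from Theorem \ref{thm:asymp} and
Proposition \ref{prop:farima}. In case (2), (M) is clear, and it remains to
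find the limit of $n\beta_n$. After changing $\ell$ on a bounded interval, we
have Potter's bound \cite[Theorem 1.5.6]{BGT}:
$\ell(x)/\ell(y)\le C(y/x)^{d/2}$ for $1\le x\le y$. Consequently
\[
\vert c_va_{n+v}\vert\le C'(v+1)^{d/2-1}(n+v)^{-1-d/2}\qquad(n\ge1,\ v\ge0).
\]
So $n^2\vert c_{[nt]}a_{n+[nt]}\vert$ is at most a constant times
$t^{d/2-1}(1+t)^{-1-d/2}$, which is integrable on $(0,\infty)$. By dominated
convergence,
\[
n\beta_n=\int_0^{\infty}n^2c_{[nt]}a_{n+[nt]}\,dt\ \to\
\frac{d\sin(\pi d)}{\pi}\int_0^{\infty}\frac{t^{d-1}dt}{(1+t)^{1+d}}
=\frac{\sin(\pi d)}{\pi},
\]
and Theorem \ref{thm:asymp} applies.
\qed

\medskip

\noindent{\it Remark.}\quad
For FARIMA processes with $d<0$, \cite[Theorem 2.4]{I2} states
(\ref{eq:UV}) and (\ref{eq:alpha}) with $\beta_m$ replaced by
\[
\beta_-(m):=\sum_{v=0}^{\infty}\psi_v(a_{v+m}-a_{v+m+1}),\qquad
\psi_v:=-\sum_{j>v}c_j.
\]
This too is a case of Theorem \ref{thm:main}(1). Indeed, here
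$\{c_j\}\in l^1$ and $\sum_jc_j=D(1)=0$, so $\psi_v=c_0+\dots+c_v$, and
summation by parts gives $\beta_-(m)=\beta_m$. Since $\beta_m=O(1/m)$,
Hilbert's inequality gives the absolute convergence of the multiple series
(\ref{eq:dk}), as in \S 4.

%%%%%%%%%%%%%%%%%        References       %%%%%%%%%%%%%%%%%%%%
\end{document}
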